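\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Hidden Universal Dynamics in Singularly Perturbed\\ Boundary-Equilibrium Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth systems in $\R^n$ which converge, as $\eps\to0$, to a piecewise-smooth (PWS) system with a boundary-equilibrium bifurcation. In the plane, the local bifurcations of the smooth system are known to be determined by the PWS limit, for all regularisation functions with algebraic tails. We show that in higher dimensions the PWS limit can miss arbitrary dynamics, whose presence depends on the tail of the regularisation. Given a flow on a closed manifold and two different decay rates, we construct an open set of systems with three properties. First, the PWS limit and all regularisations with the first decay rate have a single equilibrium which attracts a fixed neighbourhood throughout the bifurcation. Second, this equilibrium is linearly stable for every regularisation. Third, all regularisations with the second decay rate reproduce the given flow, up to a fast rotation and an arbitrarily small error, on an attracting invariant manifold. Stable limit cycles of this kind already occur in dimension five. We also give a criterion, valid in all dimensions, which excludes such attractors.
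\end{abstract}

\section{Introduction}

A boundary-equilibrium (BE) bifurcation of a piecewise-smooth (PWS) system takes place when a parameter moves an equilibrium onto the switching manifold. The generic planar cases are classified in \cite{Fil,HHJS,KRG}. A discontinuous model usually stands for a smooth one containing a steep switch $\phi(y\eps^{-1})$, whose precise shape is rarely known. It is therefore important to know what the PWS limit says about the smooth system, and whether the choice of $\phi$ matters. Jelbart, Kristiansen and Wechselberger studied this in the plane, first for the boundary focus \cite{JKW1} and then for all twelve generic cases \cite{JKW2}. When $1-\phi(s)$ decays like $s^{-k}$, they find Andronov-Hopf, saddle-node and Bogdanov-Takens bifurcations in a parameter window of size $\eps^{k/(k+1)}$. The `transition coefficient' $k$ sets the size of the window, while the bifurcations identified in it depend only on the PWS type.

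In higher dimensions, BE bifurcations can create chaos in the PWS system itself \cite{Gle,Sim18}, and deciding the stability of a boundary equilibrium is difficult \cite{Sim21,Sim26}. These works concern $\eps=0$. They leave room for two natural expectations: that a dynamically trivial BE bifurcation remains trivial after smoothing, and that the outcome of smoothing is qualitatively independent of $\phi$.

\medskip

We show that both expectations fail, and that the discrepancy can be an arbitrary dynamical system. For example, there is an open set of PWS systems in which a stable equilibrium simply becomes a stable sliding equilibrium, for which smoothing with $\tanh$ changes nothing, but for which smoothing with $\arctan$ creates a chaotic attractor for every small $\eps>0$. There is another open set on which $\tanh$ and $\arctan$ exchange roles. The equilibrium is a hyperbolic sink throughout, so the attractor is detected neither by PWS analysis nor by continuation of equilibria. On the positive side, we prove a criterion for the equilibrium to attract a fixed neighbourhood for all small values of the parameters. It covers algebraic and exponential tails together, and includes the transitions between scaling regimes.

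Dependence on the regularisation is known in other settings. The `hidden dynamics' of \cite{Jef,NJ} comes from terms which are nonlinear in $\phi$, whereas our systems are affine in a monotone $\phi$. At two-fold singularities the shape of $\phi$ inside the switching layer affects the bifurcations \cite{BLS,KH}, and varying $\phi$ produces arbitrarily many limit cycles \cite{HK}. Here there is no two-fold, and $\phi$ is prescribed.

Our desingularised system is a Lur'e system, i.e.~a linear system with one scalar nonlinear feedback. Lur'e systems which oscillate although all their linearisations are stable are known as counterexamples to Kalman's conjecture \cite{Bar,BL,LK}. Those examples do not suffice here, because we must obtain prescribed dynamics for one given nonlinearity together with global stability for others, including the PWS limit. Our tools are the energy method of absolute stability theory \cite{Kha}, `negative imaginary' transfer functions \cite{LP}, and geometric singular perturbation theory \cite{Fen79}. The strategy of realising arbitrary vector fields on invariant manifolds goes back to Pol\'a\v cik \cite{Pol}; see \cite{KV} for Lotka-Volterra systems, which resemble our amplitude equations.

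\medskip

Section~\ref{sec:setup} introduces the problem and its desingularisation. Section~\ref{sec:main} states the main results and explains the mechanism. Section~\ref{sec:low} treats dimensions two, three and five, and Section~\ref{sec:disc} concludes. The longer proofs are in the appendix.

\section{Setup for the smooth BE bifurcation in $\R^n$}\label{sec:setup}

We consider
\begin{equation}\label{main}
\dot z=\phi(y\eps^{-1})Z^+(z,\mu)+\bigl(1-\phi(y\eps^{-1})\bigr)Z^-(z,\mu),\qquad y=cz,
\end{equation}
where $z\in\R^n$, $\mu\in\R$, $\eps>0$, $c$ is a row vector and $Z^\pm$ are $C^\infty$.

\begin{assumption}\label{a1}
The regularisation function $\phi:\R\to(0,1)$ is $C^\infty$, with $\phi'>0$, $\phi(-\infty)=0$ and $\phi(\infty)=1$.
\end{assumption}

The singular limit is the Filippov system \cite{Fil}
\begin{equation}\label{pws}
\dot z=pZ^+(z,\mu)+(1-p)Z^-(z,\mu),
\end{equation}
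where $p=1$ for $y>0$, $p=0$ for $y<0$, and $p\in[0,1]$ on the switching manifold $\{y=0\}$. An equilibrium of \eqref{pws} is a constant solution, so sliding equilibria are included.

\begin{assumption}\label{a2}
System \eqref{pws} has a BE bifurcation at $(z,\mu)=(0,0)$, with $Z^-$ pointing towards the switching manifold. That is, $Z^+(0,0)=0$, the matrix $A=D_zZ^+(0,0)$ is invertible, $cA^{-1}\partial_\mu Z^+(0,0)\ne0$, and $b=Z^-(0,0)$ satisfies $cb>0$.
\end{assumption}

We call $(A,b,c)$ the \emph{linear data}. Every triple with $\det A\ne0$ and $cb>0$ occurs, for instance with $Z^+$ affine and $Z^-$ constant.

\subsection{Tails and the desingularised system}

Dividing \eqref{main} by $\phi>0$ gives the orbitally equivalent feedback system
\begin{equation}\label{feed}
z'=Z^+(z,\mu)+uZ^-(z,\mu),\qquad u=\psi(y\eps^{-1}),\qquad \psi:=\frac{1-\phi}{\phi}.
\end{equation}
For $\xi>0$ let $\Psi_\xi(Y)=(1+\xi Y)^{-1/\xi}$, and let $\Psi_0(Y)=e^{-Y}$.

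\begin{definition}
The function $\phi$ has tail index $\xi\ge0$ if
\[
\Psi^s(Y):=\frac{\psi\bigl(s-Y\psi(s)/\psi'(s)\bigr)}{\psi(s)}\longrightarrow\Psi_\xi(Y)\qquad\text{as }s\to\infty,
\]
together with all derivatives, uniformly on compact subsets of $\{1+\xi Y>0\}$.
\end{definition}

\begin{remark}
This is a smooth form of the usual tail condition of extreme value theory \cite{dHF}. The regularisations of \cite{JKW1} satisfy $1-\phi(s)=s^{-k}\phi_+(s^{-1})$ with $\phi_+$ smooth and $\phi_+(0)>0$, and have $\xi=1/k$. Thus $\frac12+\frac1\pi\arctan s$ has $\xi=1$. For $\frac12(1+\tanh s)$ we have $\psi=e^{-2s}$ and $\xi=0$.
\end{remark}

If $\phi$ has a tail index, then $\psi''(s)>0$ for large $s$, because $\Psi_\xi''(0)>0$. Hence $\psi'$ eventually increases to zero, and $s\psi'(s)\to0$. For small $\eps$ we can therefore define $s_\eps\to\infty$ and $L_\eps\to0$ by
\[
\psi'(s_\eps)=-\eps,\qquad L_\eps=\psi(s_\eps),
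\]
and $\eps s_\eps\to0$. For transition coefficient $k$, the scale $L_\eps$ has order $\eps^{k/(k+1)}$, as in \cite{JKW1}.

\begin{lemma}\label{lem:desing}
Let $\phi$ have tail index $\xi$. There are $(z_\eps,\mu_\eps)\to(0,0)$ such that, after setting $z=z_\eps+L_\eps\hat z$ and $\mu=\mu_\eps+L_\eps\hat\mu$, system \eqref{feed} converges in $C^\infty$ on compact subsets of $\{1+\xi c\hat z>0\}$ to
\begin{equation}\label{desing}
\hat z'=A\hat z+b\bigl(\Psi_\xi(c\hat z)-1\bigr)+\hat\mu\,\partial_\mu Z^+(0,0).
\end{equation}
\end{lemma}

\begin{proof}
Near the origin, $Z^++uZ^-=0$ has a unique solution $z=z(\mu,u)$, and $\partial_\mu(cz)\ne0$ by Assumption~\ref{a2}. Define $\mu_\eps$ by $cz(\mu_\eps,L_\eps)=\eps s_\eps$, and put $z_\eps=z(\mu_\eps,L_\eps)$. Then $u=L_\eps\Psi^{s_\eps}(c\hat z)$, and Taylor expansion of $Z^\pm$ gives the claim.
\end{proof}

\subsection{Monotone curves}

Rescaling the graph $u=\psi(y\eps^{-1})$ about other points, or by other factors, gives further limits. To describe them, call $\Gamma\subset\R^2$ a \emph{monotone curve} if $\Gamma=\{(y,u):y+u=g(y-u)\}$ for a $1$-Lipschitz function $g:\R\to\R$ with $g(0)=0$. These are the maximal sets containing the origin on which $(y-\tilde y)(u-\tilde u)\le0$ for any two points. They form a compact space under locally uniform convergence of $g$. We use three families:
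\begin{itemize}
\item $\cG_{\rm pws}$ consists of the two axes and those translates of the corner $\{y,u\ge0,\ yu=0\}$ which contain the origin;
\item $\cG_{\rm lin}$ consists of the two axes and the lines $u=-\kappa y$ with $\kappa>0$;
\item $\cG_\xi$ consists of $\cG_{\rm pws}$, $\cG_{\rm lin}$ and the curves $u=\kappa L\bigl(\Psi_\xi(y/L)-1\bigr)$ with $\kappa,L>0$.
\end{itemize}
For $\Xi\subset[0,\infty)$ put $\cG_\Xi=\bigcup_{\xi\in\Xi}\cG_\xi$. All these families are invariant under dilations.

\begin{definition}
A triple $(A,b,c)$ with $cb>0$ is $\Gamma$-stable if $z\equiv0$ is the only bounded, locally absolutely continuous solution on $(-\infty,0]$ of
\begin{equation}\label{lure}
z'=Az+bu,\qquad (cz,u)\in\Gamma\quad\text{almost everywhere}.
\end{equation}
It is $\cG$-stable if it is $\Gamma$-stable for every $\Gamma\in\cG$.
\end{definition}

For the line $u=-\kappa y$ this says that $A-\kappa bc$ is Hurwitz. For the axis $y=0$ it says that the linearised sliding field $A_{sl}=(I-bc/(cb))A|_{\ker c}$ is Hurwitz.

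\section{Main results}\label{sec:main}

\subsection{A stability criterion in all dimensions}

\begin{theorem}\label{thm:crit}
Consider system \eqref{main} under Assumptions~\ref{a1} and \ref{a2}. There are a neighbourhood $U$ of the origin and $\mu_0,\eps_0>0$ such that the following hold for all $|\mu|\le\mu_0$ and $\eps\in(0,\eps_0]$.
\begin{enumerate}
\item[(i)] If the linear data are $\cG_{\rm pws}$-stable, then \eqref{pws} has exactly one equilibrium in $U$. It is asymptotically stable and attracts every point of $U$.
\item[(ii)] If the linear data are $\cG_{\rm lin}$-stable, then \eqref{main} has exactly one equilibrium in $U$, and it is a hyperbolic sink.
\item[(iii)] If $\phi$ has tail index $\xi$ and the linear data are $\cG_\xi$-stable, then this sink attracts every point of $U$.
\end{enumerate}
Moreover, stability for $\cG_{\rm pws}$, for $\cG_{\rm lin}$, or for $\cG_\Xi$ with $\Xi$ compact, is an open condition on $(A,b,c)$.
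\end{theorem}

\begin{proof}
See Appendix~\ref{app:crit}.
\end{proof}

\subsection{Universal dynamics selected by the tail}

Fix a smooth vector field $f$ on a closed manifold $M$, an integer $r\ge1$ and a tolerance $\delta>0$. We allow $M$ to be disconnected or zero-dimensional.

\begin{definition}\label{def:real}
A flow realises $f$ if it has an attracting, $r$-normally hyperbolic invariant manifold which is $C^r$-diffeomorphic to $M\times S^1$, such that $M\times\{0\}$ is a global cross-section on which some iterate of the return map is at $C^r$-distance less than $\delta$ from the time-one map of $f$.
\end{definition}

Compact $r$-normally hyperbolic manifolds persist, and move little in $C^r$, under $C^r$-small perturbations \cite{Fen71,HPS}. Realising $f$ is therefore an open property. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\xi\ge0$, let $\Xi\subset[0,\infty)$ be a nonempty compact set with $\xi\notin\Xi$, and fix $M,f,r,\delta$. For every sufficiently large $n$ there is a nonempty open set of linear data in dimension $n$ with the following property. For every system \eqref{main} with such data which satisfies Assumptions~\ref{a1} and \ref{a2}, there are a neighbourhood $U$ of the origin and $\mu_0,\hat\mu_0,\eps_0>0$ such that, for all $|\mu|\le\mu_0$ and $\eps\in(0,\eps_0]$:
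\begin{enumerate}
\item[(i)] The PWS system \eqref{pws} has exactly one equilibrium in $U$. It is asymptotically stable and attracts every point of $U$.
\item[(ii)] The smooth system \eqref{main} has exactly one equilibrium in $U$, and it is a hyperbolic sink.
\item[(iii)] If $\phi$ has a tail index in $\Xi$, then the sink attracts every point of $U$.
\item[(iv)] If $\phi$ has tail index $\xi$ and $|\mu-\mu_\eps|\le\hat\mu_0L_\eps$, then \eqref{main} realises $f$ on a manifold in $U$ of diameter $\cO(L_\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:final}.
\end{proof}

No condition is placed on the nonlinear terms of $Z^\pm$. Since the set of data is open, the phenomenon has codimension one and cannot be removed by a genericity assumption.

\begin{corollary}
Let $k,m\ge1$ be integers. For large $n$ there is a nonempty open set of linear data for which (i) and (ii) hold, for which the sink attracts $U$ when $\phi=\frac12(1+\tanh s)$ or $\phi$ has any transition coefficient $k'\neq k$, and for which every regularisation with transition coefficient $k$ has $m$ coexisting stable limit cycles in a $\mu$-window of order $\eps^{k/(k+1)}$. The same holds with the cycles replaced by an attracting manifold on which every ergodic measure has at least $m$ positive Lyapunov exponents.
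\end{corollary}

\begin{proof}
Take $\xi=1/k$ and $\Xi=\{0\}\cup\{1/k':k'\ne k\}$. For the cycles, let $M$ consist of $m$ points. For the last claim, let $f$ be the suspension of a hyperbolic toral automorphism with $m$ unstable directions. Its time-one map has an invariant expanding cone field of dimension $m$, and this property is $C^1$-open.
\end{proof}

\subsection{The construction and its mechanism}

Put $J=\{1,3,\dots,3^N\}$ and $\rho=1/10$. Let $\Omega=-\Omega$ be a finite set of even integers containing $0$. We call a real rational function $F=\mathsf f/\chi$ \emph{admissible} if $\chi$ is monic and Hurwitz, $\deg\mathsf f=\deg\chi-1$, and the \emph{dissipation}
\[
d(\omega):=-\omega\im F(i\omega),\qquad\omega\in\R,
\]
is nonnegative with zero set $\Omega$. The leading coefficient of $\mathsf f$ is then $d(\infty)>0$. Let $P=\mathsf p/\chi$ be real and strictly proper, and let $\sigma_j>0$. With $\partial=d/dt$, consider
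\begin{equation}\label{model}
\begin{gathered}
x_j'=(ij-\eta^4\sigma_j)x_j-i\rho v\quad(j\in J),\qquad \chi(\partial)\zeta_0=v,\\
y=\sum_{j\in J}(x_j+\bar x_j)+\mathsf f(\partial)\zeta_0+\eta^2\mathsf p(\partial)\zeta_0,\qquad v=u+y .
\end{gathered}
\end{equation}
The state is $z=(x,\zeta)$, where $x\in\C^J$ and $\zeta=(\zeta_0,\dots,\partial^{\deg\chi-1}\zeta_0)$. Written as $z'=Az+bu$, $y=cz$, system \eqref{model} defines linear data with $cb>0$ for small $\eta$. The parameter $\eta$ is fixed before $\eps\to0$. At $\eta=0$ the transfer function from $v$ to $y$ is
\[
T(s)=F(s)+\sum_{j\in J}\frac{2\rho j}{s^2+j^2}.
\]
For a trigonometric polynomial, $T(\partial)$ denotes multiplication of the $m$th harmonic by $T(im)$, and similarly for other rational functions. We also write
\begin{gather*}
\Psi_\xi(Y)=1-Y+p_\xi Y^2-q_\xi Y^3+\cdots,\qquad p_\xi=\frac{1+\xi}2,\qquad q_\xi=\frac{(1+\xi)(1+2\xi)}6,\\
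t_\xi:=\frac{q_\xi}{2p_\xi^2}=\frac{1+2\xi}{3(1+\xi)}\in\Bigl[\frac13,\frac23\Bigr).
\end{gather*}
Note that $t_\xi$ is strictly increasing in $\xi$.

The mechanism is as follows. A small oscillation $w$ of the modes $x_j$ has odd frequencies. The nonlinearity generates $w^2$, whose frequencies lie in $\Omega$ and dissipate nothing. We arrange that $T=t_\xi$ on $i\Omega$. For tail index $\xi'$, the next forcing term is then
\[
2p_{\xi'}^2(t_\xi-t_{\xi'})\,w^3 .
\]
If $\xi'\ne\xi$, this term drains energy and the oscillation dies. If $\xi'=\xi$, it vanishes. The slow evolution of the amplitudes is then controlled by the weak filter $\eta^2P$, whose values on $i\Omega$ are free and can be used to encode $f$.

\section{BE bifurcations in low dimensions}\label{sec:low}

Stability of the PWS limit first fails to pass to the smooth system in dimension three.

\begin{proposition}\label{prop:low}
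Consider system \eqref{main} under Assumptions~\ref{a1} and \ref{a2}.
\begin{enumerate}
\item[(i)] If $n=2$ and the data are $\cG_{\rm pws}$-stable, then for every $\phi$ and all small $\mu,\eps$, a hyperbolic sink attracts a fixed neighbourhood of the origin.
\item[(ii)] If $n=3$, there is a nonempty open set of $\cG_{\rm pws}$-stable data such that, for every $\phi$ with a tail index and all small $\eps$, the equilibrium at $\mu=\mu_\eps$ is unstable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The characteristic polynomial of $A-\kappa bc$ is $\det(s-A)+\kappa\,cb\,(s-A_{sl})$. Its coefficients are positive, so the data are $\cG_{\rm lin}$-stable. Since $b\neq0$, there is a smooth $h>0$ near the origin with $\operatorname{div}(hZ^-)=0$. After multiplication by $h$, system \eqref{feed} has divergence $\operatorname{div}(hZ^+)+\eps^{-1}h\psi'cZ^-$. This is negative near the origin, because $\operatorname{tr}A<0$. Nearby orbits stay in this region by Step 3 of Appendix~\ref{app:crit}, and the Poincar\'e-Bendixson theorem applies.

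(ii) Take $N=0$, $\Omega=\{0\}$, $F=1/(2s+2)$ and $\eta=0$ in \eqref{model}. These data are $\cG_{\rm pws}$-stable by Lemma~\ref{lem:base}. They remain so if the eigenvalue $i$ of the $x_1$-equation is moved slightly to the right. Then $A-bc$, the linearisation of \eqref{desing} at $\hat z=0$, is unstable.
\end{proof}

In this example the discrepancy is visible in the linearisation. Attractors which are hidden and depend on the tail appear by dimension five.

\begin{theorem}\label{thm:five}
If $M$ is a point, then Theorem~\ref{thm:main} holds for every $n\ge5$. The manifold in (iv) is a hyperbolic stable limit cycle.
\end{theorem}

The five-dimensional example is explicit. In \eqref{model} take $N=0$, $\Omega=\{0,\pm2\}$ and
\begin{equation}\label{five}
F(s)=\alpha+\frac{(s^2+4)(\beta-\alpha s)}{\chi(s)},\qquad
\chi(s)=s^3+\Bigl(1+\frac{\beta}{4\alpha}\Bigr)s^2+5s+4,
\end{equation}
where $\alpha=t_\xi+\frac1{15}$ and $\beta=\varsigma-\frac4{15}$. Determine $P$ by $P(0)=0$ and $P(2i)=i$. Appendix~\ref{app:final} shows that it suffices to take $\sigma_1$ large, then $\varsigma>0$ small, and then $\eta>0$ small.

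\section{Discussion and conclusion}\label{sec:disc}

The planar results of \cite{JKW1,JKW2} associate a smooth bifurcation diagram with each PWS type. Theorems~\ref{thm:main} and \ref{thm:five} rule out such a correspondence for $n\ge5$: even complete knowledge of $Z^\pm$ does not determine whether the smooth system oscillates. For large $n$ the missing dynamics can approximate any prescribed flow. A reduction does survive. By Theorem~\ref{thm:crit} and Lemma~\ref{lem:desing}, both attraction to the equilibrium and robust attractors can be established from the linear data and the single number $\xi$.

The results have limits. The attractors shrink to a point as $\eps\to0$, as they must when the PWS limit is stable, although for algebraic tails their scale $L_\eps$ is much larger than the width of the switching layer. We have not estimated the dimension needed for a given $f$ or the size of the open sets. We do not know whether Theorem~\ref{thm:five} holds for $n=3$ or $n=4$. Finally, the realisation of $f$ is approximate and includes a circle factor.

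\appendix
\section*{Appendix}

Appendix~\ref{app:crit} proves the stability criterion. Appendix~\ref{app:base} studies \eqref{model} at $\eta=0$. Appendices~\ref{app:decay} and \ref{app:amp} treat $\eta>0$, for tail indices in $\Xi$ and for tail index $\xi$ respectively. Appendix~\ref{app:final} combines them.

\section{Proof of Theorem~\ref{thm:crit}}\label{app:crit}

\begin{lemma}\label{lem:comp}
Let $z_l\not\equiv0$ be bounded solutions on $(-\infty,0]$ of
\[
z'=A_l(t)z+b_l(t)u,\qquad(c_lz,u)\in\Gamma_l,
\]
where the $\Gamma_l$ are monotone curves, $(A_l,b_l,c_l)\to(A,b,c)$ uniformly, and $cb>0$. Put $R_l=\sup|z_l|$. Then $|u_l|\le CR_l$ almost everywhere for large $l$. Along a subsequence, $R_l^{-1}\Gamma_l$ converges to a curve $\Gamma$ for which $(A,b,c)$ is not $\Gamma$-stable.
\end{lemma}

\begin{proof}
Rescale so that $R_l=1$, and write $y=c_lz_l$. Choose $C$ so that $u\ge C$ implies $y'\ge1$. Suppose that $u(t_0)>C$ at a time where the equation holds. Then $y(t)<y(t_0)$ just before $t_0$. Wherever $y(t)<y(t_0)$, monotonicity gives $u(t)\ge u(t_0)$, and so $y'\ge1$. Hence $y\to-\infty$ as $t\to-\infty$, a contradiction. The lower bound on $u$ is symmetric.

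Shift time so that $|z_l(0)|\ge1/2$. Along a subsequence, $z_l\to z\not\equiv0$ locally uniformly, $u_l\to u$ weak-$*$ in $L^\infty$, and $\Gamma_l\to\Gamma$. Then $z'=Az+bu$. Each $(\tilde y,\tilde u)\in\Gamma$ is a limit of points of $\Gamma_l$, so $(cz-\tilde y)(u-\tilde u)\le0$ almost everywhere. Applying this to a countable dense subset of $\Gamma$ and using maximality gives $(cz,u)\in\Gamma$ almost everywhere.
\end{proof}

If $\phi$ has a tail index, only large arguments of $\psi$ will matter. We therefore replace $\psi$ on a half-line $s\le s_0$ by its tangent at $s_0$, so that it is convex on $\R$.

\begin{lemma}\label{lem:curves}
Let $\Gamma_l\to\Gamma$ be monotone curves. Suppose either that $\Gamma_l\in\cG_{\xi_l}$ with $\xi_l\to\xi$, or that $\Gamma_l$ is a translated and dilated graph of $\psi(\cdot/\eps_l)$, where $\eps_l\to0$ and $\phi$ has tail index $\xi$. Then $\Gamma\in\cG_\xi$.
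\end{lemma}

\begin{proof}
The families $\cG_{\rm pws}$ and $\cG_{\rm lin}$ are closed, so assume that no $\Gamma_l$ belongs to them and that $\Gamma$ is not an axis. Then $\Gamma$ has a chord of slope $-\kappa\in(-\infty,0)$. By the mean value theorem, there is a bounded sequence of points on $\Gamma_l$ with tangent slopes $-\kappa_l\to-\kappa$. In coordinates centred at these points, $\Gamma_l$ is
\[
u=\kappa_lL_l\bigl(\Psi_{(l)}(y/L_l)-1\bigr),\qquad L_l>0,
\]
with $\Psi_{(l)}=\Psi_{\xi_l}$ or $\Psi^{s_l}$. In the first case this uses the identity $\Psi_\xi(Y_0+(1+\xi Y_0)Y)=\Psi_\xi(Y_0)\Psi_\xi(Y)$, which also shows that $\cG_\xi$ is invariant under recentring. In the second case $\psi'(s_l)=-\kappa_l\eps_l\to0$, so $s_l\to\infty$. In both cases $\Psi_{(l)}\to\Psi_\xi$.

Pass to a subsequence along which the centres converge and $L_l\to L\in[0,\infty]$. If $L=\infty$, the limit is a line. If $0<L<\infty$, it is $u=\kappa L(\Psi_\xi(y/L)-1)$. If $L=0$, then $|u|\le\kappa_lL_l\to0$ for $y>0$. For fixed $y<0$ and any fixed $Y<0$ in the domain of $\Psi_\xi$, convexity gives $u/|y|\ge\kappa_l(\Psi_{(l)}(Y)-1)/|Y|$ for large $l$, with $u=\infty$ outside the domain. Since $(\Psi_\xi(Y)-1)/|Y|$ is unbounded, the limit is a corner.
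\end{proof}

Thus $\cG_\Xi$ is closed for compact $\Xi$, and Lemma~\ref{lem:comp} gives the openness claim of Theorem~\ref{thm:crit}. We prove (i)--(iii) in three steps. The case $\eps=0$ refers to \eqref{pws}. We write $p=\phi(y/\eps)$ if $\eps>0$, and $u=(1-p)/p$ in both cases.

\medskip
\emph{Step 1: the equilibrium.} Each hypothesis implies that $A$ and $A_{sl}$ are Hurwitz. Since
\[
c(s-A)^{-1}b=cb\,\det(s-A_{sl})/\det(s-A),
\]
we have $-cA^{-1}b>0$. Equilibria near the origin satisfy $Z^++uZ^-=0$ with $u$ small, so $z=z(\mu,u)$ as in Lemma~\ref{lem:desing}. Along this branch $\partial y/\partial u=-cA^{-1}b+o(1)>0$. The branch therefore meets the corner, or the graph of $\psi(\cdot/\eps)$, exactly once. The resulting equilibrium $(z_*,u_*)$ tends to zero as $(\mu,\eps)\to0$.

For $\eps>0$, the linearisation of \eqref{feed} at $z_*$ is $A+o(1)-\kappa(b+o(1))c$ for some $\kappa>0$. If it failed to be Hurwitz along a sequence $(\mu,\eps)\to0$, then Lemma~\ref{lem:comp} would contradict $\cG_{\rm lin}$-stability. This proves (ii).

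\medskip
\emph{Step 2: backward solutions.} Assume the hypothesis of (i) with $\eps=0$, or that of (iii) with $\eps\ge0$. We claim that for a small closed ball $B$ about the origin and small $\mu,\eps$, the only solution which stays in $B$ for all $t\le0$ is $z_*$.

Otherwise take counterexamples with the radius, $\mu$ and $\eps$ tending to zero. We have $\dot y=cZ^++(1-p)c(Z^--Z^+)$, and $1-p$ is nonincreasing in $y$. The first argument in the proof of Lemma~\ref{lem:comp} gives $1-p=o(1)$ uniformly. We may thus divide the equation by $p$ and obtain
\[
(z-z_*)'=\bigl[Z^+(z)-Z^+(z_*)+u_*(Z^-(z)-Z^-(z_*))\bigr]+(u-u_*)Z^-(z).
\]
The bracket is $(A+o(1))(z-z_*)$, and $Z^-(z)=b+o(1)$. The point $(y-cz_*,u-u_*)$ lies on a translate of the corner or of the graph of $\psi(\cdot/\eps)$. Lemmas~\ref{lem:comp} and \ref{lem:curves} now contradict the hypothesis.

\medskip
\emph{Step 3: trapping and attraction.} Locally uniform limits of solutions as $(\mu,\eps)\to0$ solve \eqref{pws} with $\mu=0$, as one sees by taking a weak-$*$ limit of $p$. We claim that forward orbits from some neighbourhood $U$ remain in $B$ for all small $\mu,\eps$.

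If not, take orbits which start at points tending to the origin, with $(\mu,\eps)\to0$, and which first reach $\partial B$ at time $0$. A limit is a solution in $B$ ending on $\partial B$. It is either defined on $(-\infty,0]$, or starts at the origin and can be extended backwards by zero. Both contradict Step 2 at $\mu=\eps=0$. This argument needs only $\cG_{\rm pws}$-stability and Assumption~\ref{a1}.

The same argument for fixed $(\mu,\eps)$, with small balls about $z_*$, gives Lyapunov stability. Finally, limits of time translates of a forward orbit in $B$ are entire solutions in $B$, and so equal $z_*$. This proves (i) and (iii). \qed

\section{The construction at $\eta=0$}\label{app:base}

\begin{lemma}\label{lem:F}
Let $F_m=F_{-m}$, $m\in\Omega$, be real numbers with $F_0>0$. Let $\Lambda>0$ and let $S$ be a finite set of positive odd integers. There is an admissible $F$ with $F(im)=F_m$ for $m\in\Omega$ and $d(m)\ge\Lambda$ for $m\in S$.
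\end{lemma}

\begin{proof}
Put $V(s)=\bigl(1+\sum_{m\in\Omega}(s-im)^{-1}\bigr)^{-1}$. This real rational function has no poles in $\{\re s\ge0\}$. It has positive real part there, except at its zeros $i\Omega$, and $\re V=|V|^2$ on the imaginary axis. For $\gamma,\nu>0$ with $\nu\notin\Omega$, let
\[
F_{\nu,\gamma}(s)=\bigl(s^2+\nu^2+\gamma sV(s)\bigr)^{-1}.
\]
It has no poles in $\{\re s\ge0\}$, since $s+\nu^2/s+\gamma V$ has positive real part there off $i\Omega$, while $F_{\nu,\gamma}(im)=(\nu^2-m^2)^{-1}$ for $m\in\Omega$. Its dissipation is $\gamma\omega^2|V F_{\nu,\gamma}|^2$, which vanishes on $\Omega$ and equals $1/\gamma$ at $\omega=\nu$. The function $V(s)/s$ also has no poles in $\{\re s\ge0\}$ and is real on $i\Omega$. Its dissipation $|V|^2$ vanishes exactly on $\Omega$.

Consider the convex cone generated by the vectors $((\nu^2-m^2)^{-1})_{m\in\Omega,\,m\ge0}$. Letting $\nu\to m^\pm$ and $\nu\to0$ shows that its closure contains the half-space $\{F_0\ge0\}$. A convex set has the same interior as its closure, so the cone contains $\{F_0>0\}$. Now take
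\[
F=h\Bigl(\frac{V(s)}s+\sum_{m\in S}F_{m,h/\Lambda}\Bigr)+\sum_\nu h_\nu F_{\nu,1}.
\]
For small $h>0$, finitely many $h_\nu\ge0$ can be chosen to give the required values on $i\Omega$.
\end{proof}

We next recall the Kalman-Yakubovich-Popov construction in polynomial form. The even polynomial $d(\omega)|\chi(i\omega)|^2$ is nonnegative. It therefore equals $|\mathsf w(i\omega)|^2$ for a real polynomial $\mathsf w$ of degree $\deg\chi$ with all roots in $\{\re s\le0\}$. The set of imaginary roots is $i\Omega$, so $\deg\chi\ge|\Omega|$. The symmetric polynomial
\[
\tfrac12\bigl(\chi(s)\tilde s\,\mathsf f(\tilde s)+\chi(\tilde s)s\,\mathsf f(s)\bigr)-\mathsf w(s)\mathsf w(\tilde s)
\]
vanishes when $s+\tilde s=0$. Its quotient by $s+\tilde s$ gives the coefficients of a quadratic form $Q(\zeta)$ such that
\begin{equation}\label{kyp}
v\,(\mathsf f(\partial)\zeta_0)'=Q(\zeta)'+\ell^2,\qquad\ell:=\mathsf w(\partial)\zeta_0 .
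\end{equation}
For a monotone curve $\Gamma$, define the energy
\[
\cE=\|x\|^2+Q(\zeta)-\int_0^y v\,dy,\qquad\|x\|^2:=\sum_{j\in J}\frac{j}{\rho}|x_j|^2,
\]
where $v=u+y$ is integrated along $\Gamma$. By \eqref{model} and \eqref{kyp}, along solutions of \eqref{lure} with $u$ bounded we have, almost everywhere,
\begin{equation}\label{energy}
\cE'=-\ell^2-2\eta^4\sum_j\frac{j\sigma_j}\rho|x_j|^2+\eta^4v\sum_j\sigma_j(x_j+\bar x_j)-\eta^2v\,(\mathsf p(\partial)\zeta_0)'.
\end{equation}

\begin{lemma}\label{lem:base}
Let $\eta=0$, and suppose that $0<T(im)<1$ for all $m\in\Omega$. Then the data of \eqref{model} are $\Gamma$-stable for every $\xi'\ge0$ and every $\Gamma\in\cG_{\xi'}$ other than the line $u=-y$.
\end{lemma}

\begin{proof}
We first show that $\cE\ge0$. For a constant input $\bar v$, \eqref{kyp} shows that $Q(\zeta)-\bar v\,\mathsf f(\partial)\zeta_0$ is nonincreasing along $\chi(\partial)\zeta_0=\bar v$. All solutions converge to the equilibrium, where $\mathsf f(\partial)\zeta_0=F(0)\bar v$. The equilibrium is thus a global minimiser of this quadratic function, and the minimum is $-F(0)\bar v^2/2$. Also $j|x_j|^2/\rho\ge\bar v(x_j+\bar x_j)-\rho\bar v^2/j$. Adding these inequalities with $\bar v=y$ gives
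\[
\|x\|^2+Q\ge y^2-T(0)y^2/2\ge y^2/2\ge\int_0^yv\,dy .
\]

Suppose that $z\not\equiv0$ is a bounded solution on $(-\infty,0]$. Then $u$ is bounded by Lemma~\ref{lem:comp}, and $\int\ell^2\,dt<\infty$ by \eqref{energy}. If $z\to0$ as $t\to-\infty$, then $\cE\ge0$ and $\cE'=-\ell^2$ force $\ell=0$. Otherwise a limit of backward translates, taken as in Lemma~\ref{lem:comp}, is a nonzero bounded solution with $\ell=0$. So we may assume that $\mathsf w(\partial)\zeta_0=0$.

By boundedness, $\zeta_0$ and $v$ are trigonometric polynomials with frequencies in $\Omega$. Solving for $x$ gives
\[
y=w+T(\partial)v,\qquad u=-w+(1-T(\partial))v,
\]
where the free oscillation $w$ has frequencies in $\pm J$. It suffices to show that $w=v=0$.

If $y$ or $u$ is constant, then $w=0$ and $v$ is constant. Now $0\ge yu=T(0)(1-T(0))v^2$ gives $v=0$. This settles the axes. It also settles the corners, on which $y$ or $u$ is constant by analyticity. On the line $u=-\kappa y$ with $\kappa\ne1$, the odd harmonics give $w=0$ and the even harmonics give $v=0$.

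On the remaining curves, $g=1+u/(\kappa L)=\Psi_{\xi'}(y/L)$ satisfies $(L+\xi'y)g'=-gy'$. If $y$ is not constant, then $y$ and $g$ have degrees $m,m'\ge1$. Comparing the coefficients of $e^{i(m+m')t}$ gives $\xi'm'+m=0$, which is impossible.
\end{proof}

\section{Stability for tail indices in $\Xi$}\label{app:decay}

From now on $\Omega$ contains all $\pm j\pm j'$ with $j,j'\in J$, and
\begin{equation}\label{tune}
T(im)=t_\xi\quad(m\in\Omega\setminus\{0\}),\qquad T(0)=t_\xi+\varsigma,\qquad P(im)=\tau_m\quad(m\in\Omega),
\end{equation}
where $0\le\varsigma\le1/10$. Put $\sigma=\min_j\sigma_j$ and $\Lambda=\min\{d(m):m\text{ odd},\ |m|\le3^{N+1}\}$.

\begin{lemma}\label{lem:decay}
There is a constant $C_*$, depending only on $N$, $\xi$, $\Xi$ and the $\tau_m$, with the following property. If $\sigma\Lambda>C_*$, then the data of \eqref{model} are $\cG_\Xi$-stable for all sufficiently small $\eta>0$.
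\end{lemma}

\begin{proof}
Suppose that along a sequence $\eta\to0^+$ there are curves in $\cG_\Xi$ with nonzero bounded solutions on $(-\infty,0]$. Use the norm $|z|^2=\|x\|^2+|\zeta|^2$, and dilate so that $\sup|z|=1$. By Lemmas~\ref{lem:comp}, \ref{lem:curves} and \ref{lem:base}, a subsequence of the curves converges to $u=-y$. These curves are therefore eventually lines or $\Psi$-curves, with $\kappa\to1$ and $L\to\infty$. Put $\nu=1-\kappa$ and $\lambda=1/L$, with $\lambda=0$ for a line. Then
\begin{equation}\label{vexp}
v=\nu y+\lambda py^2-\lambda^2qy^3+o(\vartheta),\qquad\vartheta:=(\nu^2+\lambda^4+\eta^4)^{1/2}\to0,
\end{equation}
where $p=p_{\xi'}$ and $q=q_{\xi'}$ for some $\xi'\in\Xi$ depending on the term of the sequence. Error terms below may depend on $F$, $P$ and the $\sigma_j$.

Since $\chi$ is Hurwitz, $\zeta$ is the convolution of $v$ with an exponentially decaying kernel. Hence $\zeta=o(1)$ and $\cE=|z|^2+o(1)$. Such convolutions also preserve bounds of the form $C(1+|t|)^2$ on $t\le0$.

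Shift time so that $\cE(0)\ge1/2$, and expand the solution by iteration. From $v=\cO(\lambda+\vartheta)$ we get $x_j(t)=x_j(0)e^{ijt}+\cO((\lambda+\vartheta)|t|)$. Hence
\[
v=\lambda pw^2+\cO(\vartheta(1+|t|)),\qquad w(t)=\sum_j\bigl(a_je^{ijt}+\bar a_je^{-ijt}\bigr),
\]
for any $a=x(0)+\cO(\lambda)$. The forcing $w^2$ has even frequencies, so it has a periodic response in each $x_j$. Choose $a$ so that the free oscillation plus this response equals $x(0)$ at $t=0$. Then
\[
y=w+\lambda p\,T(\partial)w^2+\cO(\vartheta(1+|t|)^2).
\]
Write $\langle\cdot\rangle$ for the mean over $[-2\pi,0]$. Substituting in \eqref{vexp} and using \eqref{tune} gives
\begin{equation}\label{vexp2}
v=\lambda pw^2+\hat\nu w+\lambda^2Kw^3+o(\vartheta)(1+|t|)^2,
\end{equation}
where $\hat\nu=\nu+2\lambda^2p^2\varsigma\langle w^2\rangle$ and $K=2p^2(t_\xi-t_{\xi'})$. Note that $|K|$ is bounded away from zero on $\Xi$.

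The filter $W=\mathsf w/\chi$ maps $v$ to $\ell$. It satisfies $|W(i\omega)|^2=d(\omega)$, and so annihilates $w^2$. By Parseval's identity,
\[
\langle\ell^2\rangle\ge\Lambda\bigl\langle(\hat\nu w+\lambda^2Kw^3)^2\bigr\rangle+o(\vartheta^2).
\]
We have $1/3\le\|a\|^2\le2$, and $w,w^3$ are linearly independent whenever $w\ne0$. By compactness, the last mean is at least $C_1(\nu^2+\lambda^4)$, where $C_1>0$ depends only on $N,\xi,\Xi$.

By \eqref{vexp2}, the last term of \eqref{energy} has mean
\[
-\eta^2\lambda^2p^2\langle w^2\,\partial P(\partial)w^2\rangle+o(\vartheta^2)\le C_2\eta^2\lambda^2+o(\vartheta^2),
\]
where $C_2$ depends only on $N$, $\Xi$ and the $\tau_m$. The third term of \eqref{energy} is $o(\vartheta^2)$. Therefore
\[
\frac{\cE(-2\pi)-\cE(0)}{2\pi}\ge\Lambda C_1(\nu^2+\lambda^4)+\frac23\sigma\eta^4-C_2\eta^2\lambda^2+o(\vartheta^2).
\]
If $\sigma\Lambda>C_*:=C_2^2/C_1$, the right-hand side is at least a positive constant times $\vartheta^2$. All estimates are uniform under backward time shifts. Repeating them gives $\cE(-2\pi l)\to\infty$ as $l\to\infty$, which contradicts boundedness.
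\end{proof}

\section{Amplitude equations for tail index $\xi$}\label{app:amp}

Throughout, $p=p_\xi$ and $q=q_\xi$. For $a\in\C^J$ put $w=\sum_j(a_j+\bar a_j)$. Let $\cL$ denote differentiation along the rotation $a_j\mapsto e^{ij\theta}a_j$. Each polynomial in $(a,\bar a)$ splits into components $[\cdot]_m$ of frequency $m$, on which $\cL=im$. Write $\tau(w^2)=\sum_m\tau_m[w^2]_m$.

Where the amplitude of frequency $1$ is nonzero, we use coordinates consisting of its argument $\theta$ and of $\hat a=(e^{-ij\theta}a_j)_j$. A vector field commuting with the rotation induces a \emph{quotient} field for $\hat a$.

We say that a vector field \emph{carries} $f$ if it has a compact, attracting, $r$-normally hyperbolic invariant manifold on which its time-one map is $C^r$-conjugate to a map at $C^r$-distance less than $\delta$ from that of $f$. We use two standard facts.
\begin{itemize}
\item[(F1)] Carrying $f$ is a $C^r$-open property \cite{Fen71,HPS}.
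\item[(F2)] If a slow-fast system has a normally attracting critical manifold whose reduced field carries $f$, then the full system carries $f$ once the fast equations are sufficiently fast. This follows from (F1) and Fenichel's theorem \cite{Fen79}.
\end{itemize}

\subsection{Reduction}

\begin{lemma}\label{lem:nf}
Let $\Omega$ consist of the even integers with $|m|\le4\cdot3^N$, and assume \eqref{tune} with $\varsigma=0$. There is a real constant $e_5$, depending only on $\xi$, such that the field
\begin{equation}\label{X}
X_j(a)=-\sigma_ja_j-i\rho\bigl[2p^2w\,\tau(w^2)+e_5w^5\bigr]_j
\end{equation}
has the following property. If the quotient of $X/\gamma$ carries $f$ for some $\gamma>0$, then system \eqref{desing}, with $\hat\mu=0$ and the data of \eqref{model}, realises $f$ for all small $\eta>0$.
\end{lemma}

\begin{proof}
Setting $\hat z=\eta z$ turns \eqref{desing} into \eqref{model} with
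\[
v=y+\eta^{-1}(\Psi_\xi(\eta y)-1)=\eta py^2-\eta^2qy^3+\cdots.
\]
We seek an embedding $z=H(a)=(a,0)+\sum_{l=1}^4\eta^lH_l(a)$ which intertwines this system with $a_j'=ija_j+\eta^4X_j(a)$, up to $\cO(\eta^5)$. Write $y=w+\sum\eta^ly_l$ and $v=\sum\eta^lv_l$ along it, and let $A_0$ be $A-bc$ at $\eta=0$. For $l\le3$ the invariance equation is
\[
(\cL-A_0)H_l=bv_l .
\]
It is solvable when $v_l$ has frequencies in $\Omega$, and then $H_l$ contributes $t_\xi v_l$ to $y_l$. Successively,
\begin{align*}
v_1&=pw^2,& y_1&=t_\xi pw^2,\\
v_2&=2pwy_1-qw^3=0,& y_2&=0,\\
v_3&=e_4w^4,& y_3&=t_\xi e_4w^4+p\,\tau(w^2),\\
v_4&=2p^2w\,\tau(w^2)+e_5w^5.
\end{align*}
Here $e_4,e_5$ are polynomials in $t_\xi$ and the Taylor coefficients of $\Psi_\xi$. At order four, the $x_j$-component of the equation is $(\cL-ij)H_{4,j}+X_j=-\sigma_ja_j-i\rho v_4$, which is solvable with $X$ given by \eqref{X}. The $\zeta$-component is always solvable.

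On any fixed ball use the coordinates $z=H(a)+(0,\eta^4\hat\zeta)$. The system becomes
\[
a_j'=ija_j+\eta^4X_j(a)+\cO(\eta^5),\qquad\hat\zeta'=B\hat\zeta+\cO(\eta),
\]
with smooth remainders, where $B$ is the Hurwitz companion matrix of $\chi$. There is an attracting locally invariant $C^{r+1}$ graph $\hat\zeta=\cO(\eta)$. On it, using $\theta$ as time,
\[
d\hat a/d\theta=\eta^4\bigl(\hat X(\hat a)+\cO(\eta)\bigr),
\]
where $\hat X$ is the quotient of $X$.

Let $\Pi$ be the return map to $\theta=0$. By Gronwall's inequality, its $\lfloor(2\pi\gamma\eta^4)^{-1}\rfloor$th iterate converges in $C^r$ to the time-one map of $\hat X/\gamma$. The iterate therefore has an attracting $r$-normally hyperbolic manifold $C^r$-close to that of $\hat X/\gamma$, and this manifold is locally unique \cite{HPS}. The map $\Pi$ commutes with its iterate and is close to the identity, so it preserves the manifold. The union of the orbits through it is the mapping torus of a near-identity diffeomorphism, and so is diffeomorphic to $M\times S^1$. It is $r$-normally hyperbolic in the full space, because contraction towards the graph has rate of order one while the other rates are $\cO(\eta^4)$.
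\end{proof}

\subsection{Universality}

\begin{lemma}\label{lem:dense}
Let $\mathcal Q\subset(0,\infty)^D$ be a compact box, let $R_1,\dots,R_D$ be smooth real functions on $\mathcal Q$, and let $\delta'>0$. There are $K\ge4$ and linear forms $\lambda_1,\dots,\lambda_K$, with $|\lambda_k|<1/2$ on $\mathcal Q$ and $\lambda_1=\lambda_2=\lambda_3=\lambda_K=0$, for which the functions
\[
I_0=1,\qquad I_k=I_{k-1}^3(1+\lambda_k)^{-2}
\]
have the following properties in $C^{r+1}(\mathcal Q)$. The function $I_K$ is $\delta'$-close to $1$, and each $R_l$ is $\delta'$-close to the span of $I_1,\dots,I_{K-1}$.
\end{lemma}

\begin{proof}
We may assume that the $R_l$ are polynomials. The zero forms can be added at both ends afterwards, so we ignore them. Choose a basis $\pi_0=1,\pi_1,\pi_2,\dots$ of the polynomials up to the required degree, consisting of powers of linear forms and ordered by degree. We show by induction on $k$ that, for any tolerance, $\lambda_1,\dots,\lambda_k$ can be chosen with $I_k$ close to $1$ and $\pi_0,\dots,\pi_k$ close to the span of $I_0,\dots,I_k$.

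Let $\pi_k=\lambda^m$ and take $\lambda_k=h\lambda$. Then
\[
(1+h\lambda)^{-2}=(\text{a combination of }\pi_0,\dots,\pi_{k-1})+(m+1)(-h)^m\bigl(\pi_k+\cO(h)\bigr).
\]
First fix $h$ small. Then apply the induction hypothesis with a tolerance much smaller than $h^m$, and solve for $\pi_k$.
\end{proof}

\begin{lemma}\label{lem:univ}
There are $N$, numbers $\sigma_j>0$ and $\tau_m=\bar\tau_{-m}$, and $\gamma>0$, such that the quotient of $X/\gamma$ carries $f$.
\end{lemma}

\begin{proof}
We may omit the quintic term of \eqref{X}. Indeed, if all $\sigma_j$ and $\tau_m$ are multiplied by $\gamma$, this term is $\cO(1/\gamma)$ in $X/\gamma$, and (F1) applies.

\medskip
\emph{Step 1: the available equations.} Write $a_k$ for the amplitude of frequency $3^k$, $0\le k\le N$. Take $\tau_m=i\beta_m/(2p^2\rho)$ with $\beta_m=-\beta_{-m}$ real. The positive numbers $3^k\pm3^l$, $k\ge l$, are distinct, apart from $3^k+3^k=3^{k+1}-3^k$. Set $\beta_{3^k+3^{k+1}}=0$ and $B_k=\beta_{2\cdot3^k}$, with $B_{-1}=B_N=0$. Since $[w^2]_{2\cdot3^k}=a_k^2+2\bar a_ka_{k+1}$, the equations are
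\begin{align*}
a_k'={}&-\sigma_ka_k+2a_k\sum_{|l-k|\ge2}(\beta_{3^k+3^l}+\beta_{3^k-3^l})|a_l|^2+B_{k-1}\bigl(a_{k-1}^3+2|a_{k-1}|^2a_k\bigr)\\
&+B_k\bigl(|a_k|^2a_k+\bar a_k^2a_{k+1}-2|a_{k+1}|^2a_k\bigr).
\end{align*}
The coefficients in the sum have independent symmetric and antisymmetric parts, so they are arbitrary real numbers. Put $a_k=h^k\alpha_k$ and $B_{k-1}=h^{3-2k}g_k$, and give $a_k|a_l|^2$ the coefficient $h^{-2l}C_{kl}$. As $h\to0$ the system converges smoothly on compact sets to
\begin{equation}\label{net}
\alpha_k'=g_k\alpha_{k-1}^3+\alpha_k\Bigl(-\sigma_k+\sum_{|l-k|\ge2}C_{kl}|\alpha_l|^2\Bigr),\qquad g_0=0.
\end{equation}
The numbers $\sigma_k>0$, $C_{kl}\in\R$ and $g_1,\dots,g_N\in\R$ are arbitrary. Since $\alpha_0'/\alpha_0$ is real, the quotient of \eqref{net} is its restriction to $\alpha_0>0$. By (F1), it suffices to make this restriction carry $f$.

\medskip
\emph{Step 2: a phase-locked model.} Embed $M$ in $(0,\infty)^D$. Extend $f$ to a smooth field $(f_1,\dots,f_D)$ for which $M$ is attracting and $r$-normally hyperbolic. For $U\in\C^D$ write $|U|^2=(|U_1|^2,\dots,|U_D|^2)$, and consider
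\begin{equation}\label{lock}
U_l'=\gamma_0U_{l-1}^3+U_l\bigl(-1+R_l(|U|^2)\bigr),\qquad U_0=1 .
\end{equation}
With $U_l=\varrho_le^{i\theta_l}$, define $R_l$ by $\varrho_l(-1+R_l)=f_l(\varrho)-\gamma_0\varrho_{l-1}^3$. Then
\[
\varrho_l'=f_l(\varrho)+\gamma_0\varrho_{l-1}^3\bigl(\cos(3\theta_{l-1}-\theta_l)-1\bigr),\qquad
\theta_l'=\gamma_0\frac{\varrho_{l-1}^3}{\varrho_l}\sin(3\theta_{l-1}-\theta_l).
\]
The manifold $\{\varrho\in M,\ \theta_1=\dots=\theta_D=0\}$ is invariant, with flow $f$. Along it the variational equation splits into a $\varrho$-block and a $\theta$-block. In the norm $\max_l6^{-l}|\theta_l|$, the latter contracts at rate at least $\frac12\gamma_0\min_{l,M}\varrho_{l-1}^3/\varrho_l$. Hence \eqref{lock} carries $f$ for large $\gamma_0$. Fix such a $\gamma_0$.

\medskip
\emph{Step 3: implementation.} Apply Lemma~\ref{lem:dense} to the $R_l$, on a box whose interior contains the relevant values of $|U|^2$. This gives approximations $\sum_{k=1}^{K-1}\tilde C_{lk}I_k$ of $R_l$. Put $N=K+D$ and $U_l=\alpha_{K+l}$ for $0\le l\le D$, and take
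\begin{align*}
\alpha_0'&=\gamma_1\alpha_0\bigl(-1+3|\alpha_2|^2-2|\alpha_3|^2\bigr),\\
\alpha_k'&=\gamma_2\bigl(\alpha_{k-1}^3-(1+\lambda_k(|U|^2))\alpha_k\bigr),&&1\le k\le K,\\
U_l'&=\gamma_0U_{l-1}^3+U_l\Bigl(-1+\sum_{k=1}^{K-1}\tilde C_{lk}|\alpha_k|^2\Bigr),&&1\le l\le D.
\end{align*}
This has the form \eqref{net}, because $\lambda_K=0$.

For large $\gamma_2$ the middle equations are fast, and their linearisation is triangular with negative diagonal. The critical manifold is $\alpha_k=\alpha_0^{3^k}I_k(|U|^2)^{1/2}$. On it,
\[
\alpha_0'=\gamma_1\alpha_0(-1+3\alpha_0^{18}-2\alpha_0^{54}),
\]
which has a sink at $\alpha_0=1$ with eigenvalue $-54\gamma_1$. At $\alpha_0=1$, the remaining equations differ from \eqref{lock} by $\cO(\delta')$ in $C^{r+1}$. They carry $f$ for small $\delta'$, by (F1). Now apply (F2) twice, choosing first $\gamma_1$ and then $\gamma_2$ large.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:five}}\label{app:final}

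\subsection{Proof of Theorem~\ref{thm:main}}

The choices are made in the following order.
\begin{enumerate}
\item Choose $N$, $\sigma_j$ and $\tau_m$ by Lemma~\ref{lem:univ}. This does not involve $F$, since $e_5$ depends only on $\xi$. Take $\Omega$ as in Lemma~\ref{lem:nf}.
\item These choices fix $C_*$ in Lemma~\ref{lem:decay}. By Lemma~\ref{lem:F}, choose an admissible $F$ with $T=t_\xi$ on $i\Omega$ and $\sigma\Lambda>C_*$. The lemma applies because the required value $F(0)=t_\xi-\sum_j2\rho/j$ exceeds $\frac13-\frac3{10}>0$.
\item Since $\deg\chi\ge|\Omega|$, Lagrange interpolation gives a real $\mathsf p$ of degree less than $\deg\chi$ with $P(im)=\tau_m$ on $\Omega$.
\item Fix $\eta>0$ small enough for Lemmas~\ref{lem:decay} and \ref{lem:nf}.
\end{enumerate}
The resulting data are $\cG_\Xi$-stable, and \eqref{desing} with $\hat\mu=0$ realises $f$. Both properties survive the addition of decoupled, strongly contracting coordinates, so they hold in every larger dimension. Both are open in $(A,b,c)$.

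Assertions (i)--(iii) now follow from Theorem~\ref{thm:crit}. Realising $f$ also persists for small $\hat\mu$ and, by Lemma~\ref{lem:desing}, for small $\eps$. The factor $\phi=(1+u)^{-1}$ relating \eqref{feed} to \eqref{main} tends to $1$ smoothly in the rescaled coordinates. This proves (iv). \qed

\subsection{Proof of Theorem~\ref{thm:five}}

Take $F$ from \eqref{five}, with $0\le\varsigma\le1/10$. We have $\alpha+5\beta/4\ge t_\xi-4/15>0$. It follows from the Routh-Hurwitz criterion that $\chi$ is Hurwitz, and direct calculation gives
\[
d(\omega)=\Bigl(\alpha+\frac{5\beta}4\Bigr)\frac{\omega^2(4-\omega^2)^2}{|\chi(i\omega)|^2},\qquad T(\pm2i)=t_\xi,\qquad T(0)=t_\xi+\varsigma .
\]
So $F$ is admissible and \eqref{tune} holds. The numbers $d(1),d(3)$ are bounded away from zero and infinity, uniformly in $\varsigma$. We can thus fix $\sigma_1$ so that Lemma~\ref{lem:decay} applies for all these $\varsigma$.

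For tail index $\xi$, repeat the calculation of Lemma~\ref{lem:nf} with one amplitude $a$ and the normal form $a'=ia+\eta^2X^{(2)}+\eta^4X^{(4)}$. Now $y_1=p(t_\xi w^2+2\varsigma|a|^2)$ and $v_2=gw$, where $g=4p^2\varsigma|a|^2$. Hence $X^{(2)}=-i\rho ga$, and we take the $x$-component of $H_2$ to be $\rho g\bar a/2$.

Write $\equiv$ for equality modulo polynomials in $(a,\bar a)$ with real coefficients. Since $\im F(i)=-d(1)$,
\[
y_2\equiv-g\,d(1)\,\cL w,\qquad v_3\equiv-g\,d(1)\,\cL(pw^2).
\]
At order three, the additional term $DH_1\cdot X^{(2)}$ contributes $-2i\rho gp\,T'(2i)a^2$ and its conjugate to $y_3$. This has real coefficients, because $\im T(i\omega)$ has a double zero at $\omega=2$. Apart from the frequencies $\pm4$, which do not affect $[v_4]_1$, we obtain
\[
y_3\equiv-g\,d(1)\,\cL y_1+ip(a^2-\bar a^2).
\]
Therefore
\[
[v_4]_1\equiv\bigl[2p(wy_3+y_1y_2)-3qw^2y_2\bigr]_1\equiv-g\,d(1)[\cL v_2]_1+2ip^2|a|^2a .
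\]
The $x$-component of $DH_2\cdot X^{(2)}$ has frequency $-1$, so $X^{(4)}=-\sigma_1a-i\rho[v_4]_1$. On the attracting invariant graph, $R=|a|$ thus satisfies
\[
\frac{dR}{d\theta}=\eta^4\Bigl(R\bigl(-\sigma_1+2\rho p^2R^2-16\rho p^4\varsigma^2d(1)R^4\bigr)+\cO(\eta)\Bigr).
\]
Fix $\varsigma>0$ with $16\sigma_1d(1)\varsigma^2<\rho$. The leading term has two simple positive zeros, and the larger one is attracting. For small $\eta$ it gives an attracting hyperbolic fixed point of the return map, and so a hyperbolic stable limit cycle of \eqref{desing}. The proof now concludes as for Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}\small
\bibitem{Bar} N.~E. Barabanov, On the Kalman problem, \emph{Siberian Math. J.} 29 (1988).
\bibitem{BL} J. Bernat, J. Llibre, Counterexample to Kalman and Markus-Yamabe conjectures in dimension larger than 3, \emph{Dynam. Contin. Discrete Impuls. Systems} 2 (1996).
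\bibitem{BLS} C. Bonet-Rev\'es, J. Larrosa, T. M-Seara, Regularization around a generic codimension one fold-fold singularity, \emph{J. Differential Equations} 265 (2018).
\bibitem{Fen71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, \emph{Indiana Univ. Math. J.} 21 (1971).
\bibitem{Fen79} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979).
\bibitem{Fil} A.~F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.
\bibitem{Gle} P. Glendinning, Shilnikov chaos, Filippov sliding and boundary equilibrium bifurcations, \emph{European J. Appl. Math.} 29 (2018).
\bibitem{dHF} L. de Haan, A. Ferreira, \emph{Extreme Value Theory: An Introduction}, Springer, 2006.
\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
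\bibitem{HHJS} S.~J. Hogan, M.~E. Homer, M.~R. Jeffrey, R. Szalai, Piecewise smooth dynamical systems theory: the case of the missing boundary equilibrium bifurcations, \emph{J. Nonlinear Sci.} 26 (2016).
\bibitem{HK} R. Huzak, K.~U. Kristiansen, The number of limit cycles for regularized piecewise polynomial systems is unbounded, \emph{J. Differential Equations} 342 (2023).
\bibitem{Jef} M.~R. Jeffrey, \emph{Hidden Dynamics}, Springer, 2018.
\bibitem{JKW1} S. Jelbart, K.~U. Kristiansen, M. Wechselberger, Singularly perturbed boundary-focus bifurcations, arXiv:2006.06087.
\bibitem{JKW2} S. Jelbart, K.~U. Kristiansen, M. Wechselberger, Singularly perturbed boundary-equilibrium bifurcations, arXiv:2103.09613.
\bibitem{Kha} H.~K. Khalil, \emph{Nonlinear Systems}, 3rd ed., Prentice Hall, 2002.
\bibitem{KV} V. Kozlov, S. Vakulenko, On chaos in Lotka-Volterra systems: an analytical approach, \emph{Nonlinearity} 26 (2013).
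\bibitem{KH} K.~U. Kristiansen, S.~J. Hogan, Regularizations of two-fold bifurcations in planar piecewise smooth systems using blowup, \emph{SIAM J. Appl. Dyn. Syst.} 14 (2015).
\bibitem{KRG} Yu.~A. Kuznetsov, S. Rinaldi, A. Gragnani, One-parameter bifurcations in planar Filippov systems, \emph{Internat. J. Bifur. Chaos} 13 (2003).
\bibitem{LP} A. Lanzon, I.~R. Petersen, Stability robustness of a feedback interconnection of systems with negative imaginary frequency response, \emph{IEEE Trans. Automat. Control} 53 (2008).
\bibitem{LK} G.~A. Leonov, N.~V. Kuznetsov, Hidden attractors in dynamical systems, \emph{Internat. J. Bifur. Chaos} 23 (2013).
\bibitem{NJ} D.~D. Novaes, M.~R. Jeffrey, Regularization of hidden dynamics in piecewise smooth flows, arXiv:1412.2099.
\bibitem{Pol} P. Pol\'a\v cik, Complicated dynamics in scalar semilinear parabolic equations in higher space dimension, \emph{J. Differential Equations} 89 (1991).
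\bibitem{Sim18} D.~J.~W. Simpson, A general framework for boundary equilibrium bifurcations of Filippov systems, arXiv:1804.11036.
\bibitem{Sim21} D.~J.~W. Simpson, On the stability of boundary equilibria in Filippov systems, arXiv:2101.04214.
\bibitem{Sim26} D.~J.~W. Simpson, The stability of boundary equilibria of three-dimensional Filippov systems, arXiv:2602.08536.
\end{thebibliography}

\end{document}
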